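\documentclass[12pt]{amsart}
\usepackage[vcentermath]{youngtab}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ud}{\underline{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
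\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[An exotic Robinson--Schensted correspondence]{On the exotic Robinson--Schensted correspondence of type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,K)=(\GL_{p+q},\GL_p\times\GL_q)$. For a maximal parabolic subgroup $P\subset G$, Fresse and Nishiyama constructed a surjection, at most two-to-one, from the $K$-orbits of $G/P\times\PP^{p-1}$ to those of an exotic nilpotent cone. We extend their theorem to every parabolic subgroup $P$. We determine all fibers of the surjection, refine it to a bijection with pairs formed by a signed Young diagram and a semistandard tableau, and compute this bijection on every orbit by an explicit algorithm. We also prove their nil-projection conjecture, for all double flag varieties of finite type of all symmetric pairs, and show that surjectivity fails in that generality.
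\end{abstract}

\maketitle

\section{Introduction}

\subsection{Double flag varieties and conormal varieties}\label{s:conormal}
Let $G$ be a connected complex reductive group with an involution $\theta$, and let $K$ be the identity component of $G^\theta$. We write $x=x^\theta+x^{-\theta}$ according to the decomposition $\mathfrak g=\mathfrak k\oplus\s$ into eigenspaces of $\theta$, and we denote by $\N(\s)$ the set of nilpotent elements of $\s$.

Parabolic subgroups $P\subset G$ and $Q\subset K$ define a double flag variety $\X=G/P\times K/Q$. The zero fiber of the moment map of $K$ on $T^*\X$ is the \emph{conormal variety}
\[
\Y=\{(\mathfrak p_1,\mathfrak q_1,x)\in\X\times\mathfrak g:\ x\in\n_{\mathfrak p_1},\ x^\theta\in\n_{\mathfrak q_1}\},
\]
where $\n$ indicates the nilradical. It is the union of the conormal bundles $T^*_\OO\X$ of the $K$-orbits. When $\X/K$ is finite, one says that $\X$ is of \emph{finite type}. The closures of these bundles are then the irreducible components of $\Y$, and have dimension $\dim\X$.

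For $K=G=\GL_n$ and complete flags, Steinberg \cite{St76,St88} sorted the components by the Jordan type of $x$ and obtained the Robinson--Schensted correspondence. The \emph{exotic} version of his construction sorts them by means of
\[
\pi:\Y\to K/Q\times\s,\qquad(\mathfrak p_1,\mathfrak q_1,x)\mapsto(\mathfrak q_1,x^{-\theta}).
\]

\subsection{The mirabolic case of type AIII}

\begin{notation}\label{n:main}
Except in Theorem \ref{t:nil} and Section \ref{s:nil}, our setting is the following. Let $V=V^+\oplus V^-$, with $\dim V^+=p\geq1$, $\dim V^-=q$ and $n=p+q$. Let $G=\GL(V)$ and $K=\GL(V^+)\times\GL(V^-)$. For a composition $\ud=(d_1,\dots,d_r)$ of $n$, zeros being allowed, $G/P=\F_{\ud}$ is the variety of flags $W=(0=W_0\subset\dots\subset W_r=V)$ with $\dim W_i/W_{i-1}=d_i$. We put $\n_W=\{x:xW_i\subset W_{i-1}\text{ for all }i\}$, and $\mathcal O_P$ denotes the dense $G$-orbit in $G\cdot\n_W$. The subgroup $Q$ is the stabilizer of a line of $V^+$. Thus
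\begin{gather*}
\X=\F_{\ud}\times\PP(V^+),\qquad
\Y=\{(W,L,x):(L,x)\in\Z,\ x\in\n_W\},\\
\text{where}\quad \Z=\{(L,x)\in\PP(V^+)\times\mathfrak g:\ x\text{ nilpotent},\ \mathrm{Im}\,x^\theta\subset L\subset\ker x^\theta\}.
\end{gather*}
The \emph{exotic nilpotent cone} is $\E=\pi(\Y)$.
\end{notation}

The other mirabolic subgroups of $K$ reduce to this one by duality and by exchanging $V^+$ and $V^-$.

The set $\E$ lies in $\PP(V^+)\times\N(\s)$ by \cite[Proposition 4.2]{FN16}, so it has finitely many $K$-orbits by \cite{Joh}. Hence there is a map
\[\Phi:\X/K\to\E/K\]
such that $\pi$ sends a generic point of $T^*_\OO\X$ into $\Phi(\OO)$. The main theorem of Fresse and Nishiyama \cite{FN16} concerns the Grassmannian case $\ud=(k,n-k)$. It says that $\Phi$ is then surjective, that its fibers have at most two elements, and that it is bijective exactly when $p\leq\max\{k,n-k,q+1\}$. The map itself is computed there for $(p,q)=(3,1)$, $k\leq2$, and for $p=q=k$. For general $P$, the problem is reduced in \cite[\S5.1]{FN16} to finding the so-called good pairs and the components of certain varieties attached to them.

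\subsection{Related work}
In \cite{FN22,FN23}, Fresse and Nishiyama computed the generic nilpotent orbits of $x^\theta$ and $x^{-\theta}$ when $Q$ is a Borel subgroup; $P$ remains maximal in these papers. Their survey \cite{FNov} states the \emph{nil-projection conjecture}: for any symmetric pair, $x^{-\theta}$ is nilpotent on $\Y$ whenever $\X$ is of finite type. Homma \cite{Hom} described the orbits in the double flag varieties of finite type for the pair AIII through quiver representations. When $Q=K$ and $P$ is a Borel subgroup, the Steinberg correspondence is given by Garfinkle's algorithm \cite{Gar}, by a theorem of Trapa \cite{Trapa}; see also \cite{Yam}. Correspondences with an additional vector are known for two flags (Travkin \cite{Trav}, Rosso \cite{Ros}, and recently Nguyen \cite{Ngu}) and for the pair $(\GL_{2n},\mathrm{Sp}_{2n})$ (Henderson and Trapa \cite{HT}).

\subsection{Results}

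\begin{theorem}[cf.\ Theorems \ref{t:main} and \ref{t:algo}]\label{t:intro}
Let $p,q,\ud$ be arbitrary.

{\rm (a)} The conormal variety yields a bijection between $\X/K$ and the set of pairs $(\sigma,T)$ of the following form. For some $m\geq1$, $\sigma$ is a signed Young diagram of signature $(p-\lceil m/2\rceil,q-\lfloor m/2\rfloor)$, and $T$ is a semistandard tableau of weight $\ud$ whose shape $\lambda$ exceeds that of $\sigma$ by a horizontal strip of $m$ boxes.

{\rm (b)} The map $\Phi$ is surjective. It is given by $(\sigma,T)\mapsto(\sigma,\lambda^\flat)$ for an explicit rounding operation $\flat$, and the cardinality of each fiber is an explicit sum of Kostka numbers.

{\rm (c)} The bijection in {\rm (a)} is computed by a shadow construction, followed by Garfinkle's algorithm, followed by Schensted insertion.
\end{theorem}

It is natural to ask what remains true for an arbitrary double flag variety of finite type.

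\begin{theorem}\label{t:nil}
Let $(G,K)$ be any symmetric pair and let $\X=G/P\times K/Q$ be of finite type. Then $\pi(\Y)\subset K/Q\times\N(\s)$. In other words, the nil-projection conjecture holds.
\end{theorem}

On the other hand, $\pi(\Y)$ can have infinitely many $K$-orbits, already in type AIII (Example \ref{e:infinite}). So the surjectivity in Theorem \ref{t:intro} does not extend to all $Q$.

We borrow from Travkin \cite{Trav} the idea of recording the quotient $V/\C[x]L$, which is also the source of the horizontal strips in his correspondence; see also \cite{AH}. Our shadow construction is a signed variant of that of Viennot \cite{Vie}.

\section{Statement of the results}

\subsection{Signed diagrams and exotic nilpotent orbits}\label{s:diagrams}
A \emph{graded} space is a space $N=N^+\oplus N^-$, and its \emph{signature} is $(\dim N^+,\dim N^-)$. A linear map is \emph{even} if it preserves signs and \emph{odd} if it reverses them. Odd nilpotent endomorphisms $y$ are classified by \emph{signed Young diagrams}: a row of length $l$ lists, from left to right, the signs of a homogeneous Jordan chain $y^{l-1}g,\dots,yg,g$, and rows of equal length may be permuted. We write $\lambda^*$ for the transpose of a partition and $\preceq$ for the dominance order.

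\begin{definition}
Let $\Sigma$ be the set of pairs $(\sigma,\lambda)$ such that, for some $m\geq1$, $\sigma$ is a signed Young diagram of signature $(p-\lceil m/2\rceil,q-\lfloor m/2\rfloor)$, and $\lambda\vdash n$ is obtained from the shape of $\sigma$ by adding $m$ boxes in distinct columns. Let $a_\lambda(k)$ be the number of added boxes in the first $k$ columns.

Let $l_i$ be the length of the $i$-th row of $\sigma$. Put $\kappa_i=1$ if this row begins with $+$, and $\kappa_i=0$ otherwise. For a family $b=(b_i)$ in $\mathbb Z_{\geq0}\cup\{\infty\}$ indexed by the rows of $\sigma$, put
\begin{equation}\label{e:ab}
a[b](k)=\min\Big\{k,\ m,\ \min_i\big(b_i+\max\{k-l_i,0\}\big)\Big\}\qquad(k\geq0).
\end{equation}
We define $(\sigma,\lambda^\flat)\in\Sigma$ by $a_{\lambda^\flat}=a[b]$, where $b_i$ is the least integer such that $b_i\geq a_\lambda(l_i)$ and $b_i\equiv\kappa_i\pmod 2$.
\end{definition}

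Both $a_\lambda$ and $\lambda^\flat$ depend on $\sigma$. The existence of $\lambda^\flat$ follows from Lemma \ref{l:type}.

For $(L,x)\in\Z$, put $M=\C[x]L$. By Lemma \ref{l:M}, the subspace $M$ is graded and $x$ induces an odd endomorphism of $V/M$. Let $\sigma(L,x)$ be the signed diagram of this endomorphism, and let
\[\Z_{\sigma,\lambda}=\{(L,x)\in\Z:\ \sigma(L,x)=\sigma,\ x\text{ has Jordan type }\lambda\}.\]
The orbits of $\PP(V^+)\times\N(\s)$ were classified in \cite{Joh}, and again in \cite{BB}. We need the following form of the classification.

\begin{proposition}\label{p:exotic}
The $K$-orbits of $\PP(V^+)\times\N(\s)$ are the sets
\[\mathfrak O_{\sigma,\nu}=\Z_{\sigma,\nu}\cap(\PP(V^+)\times\s)\qquad\text{for }(\sigma,\nu)\in\Sigma\text{ with }\nu^\flat=\nu.\]
Moreover, $\E=\PP(V^+)\times(\s\cap\overline{\mathcal O_P})$.
\end{proposition}

\subsection{The correspondence}
As in \cite{FN16}, a \emph{semistandard} tableau has strictly increasing rows and weakly increasing columns. The set $\Tab(\lambda,\ud)$ of such tableaux of shape $\lambda$ and weight $\ud$ has cardinality the Kostka number $K_{\lambda^*,\ud}$. Let $T_{\leq i}$ denote the subtableau of entries at most $i$. For $x\in\n_W$, let $T(x,W)$ be the semistandard tableau $T$ such that the shape of $T_{\leq i}$ is the Jordan type of $x|_{W_i}$ for all $i$. Put
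\begin{align*}
\mathcal T_{\ud}&=\{(\sigma,T):\ T\in\Tab(\lambda,\ud)\text{ for some }\lambda\text{ with }(\sigma,\lambda)\in\Sigma\},\\
\Y_{\sigma,T}&=\{(W,L,x)\in\Y:\ \sigma(L,x)=\sigma,\ T(x,W)=T\}.
\end{align*}

\begin{theorem}\label{t:main}
{\rm (a)} There is a bijection $\mathrm{RS}:\X/K\to\mathcal T_{\ud}$, characterized by $\overline{T^*_\OO\X}=\overline{\Y_{\mathrm{RS}(\OO)}}$.

{\rm (b)} If $\mathrm{RS}(\OO)=(\sigma,T)$ and $T$ has shape $\lambda$, then $\Phi(\OO)=\mathfrak O_{\sigma,\lambda^\flat}$.

{\rm (c)} The map $\Phi$ is surjective. For every orbit $\mathfrak O_{\sigma,\nu}\subset\E$,
\[\#\Phi^{-1}(\mathfrak O_{\sigma,\nu})=\sum_\lambda K_{\lambda^*,\ud}.\]
The sum is over the $\lambda$ with $(\sigma,\lambda)\in\Sigma$ and $\lambda^\flat=\nu$. The last condition holds if and only if, for every row $i$ of $\sigma$,
\begin{equation}\label{e:fiber}
a_\lambda(l_i)=a_\nu(l_i)\qquad\text{or}\qquad a_\lambda(l_i)+1=a_\nu(l_i)\equiv\kappa_i\pmod 2.
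\end{equation}
\end{theorem}

Thus the good pairs of \cite[\S5.1]{FN16} are the pairs $(\mathfrak O_{\sigma,\lambda^\flat},\lambda)$ with $\Tab(\lambda,\ud)\neq\emptyset$.

\begin{remark}
(a) Let us recover the theorem of \cite{FN16}. For $\ud=(k,n-k)$, every shape that occurs has at most two columns and carries exactly one tableau. Given $\sigma$, there is a choice of $\lambda$ only if $m=1$, the added box lying in column $1$ or $2$. By \eqref{e:fiber}, both choices occur and lie in one fiber exactly when $\sigma$ consists of $q$ rows of length two and $p-q-1\geq1$ rows $(+)$, and $q+1\leq\min\{k,n-k\}$. Such a $\sigma$ exists if and only if $p>\max\{k,n-k,q+1\}$.

(b) If $\ud$ has $r\geq3$ nonzero parts, then $\Phi$ is never injective. Indeed, take $m=1$, $\sigma$ of shape $(1^{n-1})$ and $\lambda=(2,1^{n-2})$; this shape carries $r-1$ tableaux. In particular, no bound on the fibers holds uniformly in $P$.
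\end{remark}

\subsection{Parametrization of the orbits of $\X$}\label{s:clans}
An \emph{atom} is either an \emph{arc} $(i,j)$ with $1\leq i<j\leq r$, or a \emph{sign} $i^+$ or $i^-$ with $1\leq i\leq r$. A sign $i^\pm$ is given the coordinates $(i,i)$. We write $\alpha\leq\beta$ if both coordinates of $\alpha$ are at most those of $\beta$, and $\alpha\ll\beta$ if both are strictly smaller. For $\epsilon=\pm$, an \emph{$\epsilon$-atom} is an arc or a sign $i^\epsilon$. On $\epsilon$-atoms, $\leq$ is a partial order.

Each atom $\alpha$ defines a graded space $V_\alpha$ with a flag $W$.
\begin{itemize}
\item For $\alpha=(i,j)$, the space has a basis $e^+_\alpha,e^-_\alpha$. The subspace $W_k$ is $0$ for $k<i$, is $\C(e^+_\alpha+e^-_\alpha)$ for $i\leq k<j$, and is $V_\alpha$ for $k\geq j$.
\item For $\alpha=i^\epsilon$, the space is $\C e^\epsilon_\alpha$, and $W_k\neq0$ exactly for $k\geq i$. We put $e_\alpha^{-\epsilon}=0$.
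\end{itemize}
A \emph{clan} is a finite multiset $\gamma$ of atoms. Its signature is that of $\bigoplus_{\alpha\in\gamma}V_\alpha$, and its weight is the composition given by the flag of this sum. A \emph{marked clan} is a pair $(\gamma,A)$, where $A$ is a nonempty antichain of $+$-atoms occurring in $\gamma$. Let $\mathcal M_{\ud}$ be the set of marked clans of signature $(p,q)$ and weight $\ud$.

For $(\gamma,A)\in\mathcal M_{\ud}$, identify $V$ with $\bigoplus_{\alpha\in\gamma}V_\alpha$. Let $\OO_{\gamma,A}$ be the orbit of $(W,L)$, where $L$ is spanned by $\sum_{\alpha\in A}e^+_\alpha$, one copy of each $\alpha$ being used. The next statement is a concrete form of the description by indecomposables in \cite{Hom}; compare \cite[Example 2.11]{MWZ}.

\begin{proposition}\label{p:orbits}
The map $(\gamma,A)\mapsto\OO_{\gamma,A}$ is a bijection $\mathcal M_{\ud}\to\X/K$.
\end{proposition}

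\subsection{The algorithm}\label{s:algo}
Incomparable atoms are strictly nested. An antichain of $\epsilon$-atoms is therefore determined by its \emph{support} $\{s_1<\dots<s_t\}$, the set of its coordinates. It equals
\[A=A^\epsilon(s_1,\dots,s_t):=\{(s_h,s_{t+1-h}):1\leq h\leq (t+1)/2\},\]
where a pair $(s,s)$ is read as $s^\epsilon$. We define its \emph{top} and its \emph{shadow} by
\[\mathrm{top}(A)=s_t,\qquad A'=A^{-\epsilon}(s_1,\dots,s_{t-1}).\]
Let $(\gamma,A)\in\mathcal M_{\ud}$, and put $\epsilon_k=(-1)^{k-1}$.

\medskip\noindent
\emph{Step 1: shadows.} Put $A_1=A$. Given the antichain $A_k$ of $\epsilon_k$-atoms, consider the $\epsilon_{k+1}$-atoms $\alpha$ of $\gamma$ such that $\alpha\ll\beta$ for some $\beta\in A_k$. Let $A_{k+1}$ be the set of maximal ones. The tops strictly decrease, so there is a last nonempty term $A_m$. The $A_k$ are pairwise disjoint. Put $\Sh(\gamma,A)=(S,\delta)$, where
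\[S=\{\mathrm{top}(A_1),\dots,\mathrm{top}(A_m)\},\qquad\delta=\gamma-\sum_kA_k+\sum_kA_k'.\]

\medskip\noindent
\emph{Step 2: Garfinkle's algorithm.} First standardize $\delta$. Replace each index $i$ by a block of consecutive positions, one for each sign or end of an arc at $i$. Order the block by decreasing value of the other coordinate of the atom, and nest the copies of a repeated arc. If the block contains $a$ signs $+$ and $b$ signs $-$, replace them by $\min\{a,b\}$ nested arcs surrounding the $|a-b|$ remaining signs.

Now start with an empty signed diagram $\sigma$ and an empty tableau $U$, and read the positions $j$ in increasing order, skipping left ends of arcs. Below, a new row is begun if there is no row of the required kind.
\begin{itemize}
\item For a sign $j^\epsilon$, append $\epsilon$ to a longest row of $\sigma$ ending in $-\epsilon$. If the new box is in column $c$, put $j$ at the bottom of column $c$ of $U$.
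\item For an arc $(i,j)$, row-insert $i$ into $U$, creating a box in column $c'$. For both signs $\epsilon$ simultaneously, append $\epsilon$ to a longest row of $\sigma$ among those of length less than $c'$ ending in $-\epsilon$. The two new boxes lie in columns $c'$ and $c\leq c'$. Put $j$ at the bottom of column $c$ of $U$.
\end{itemize}
Finally, replace each entry of $U$ by the index of its block.

\medskip\noindent
\emph{Step 3: insertion.} Column-insert the elements of $S$ into $U$ in decreasing order. Here an inserted number bumps the topmost strictly larger entry of the column. Call the result $S\to U$.

\begin{theorem}\label{t:algo}
For every $(\gamma,A)\in\mathcal M_{\ud}$, we have $\mathrm{RS}(\OO_{\gamma,A})=(\sigma,\,S\to U)$.
\end{theorem}

\begin{example}
Let $(p,q)=(3,2)$, $\ud=(1^5)$, $\gamma=\{1^-,(2,4),3^+,5^+\}$ and $A=\{(2,4),3^+\}$. Then $A_2=\{1^-\}$, $m=2$, $S=\{1,4\}$ and $\delta=\{(2,3),5^+\}$. We get
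\[\sigma=\young(-+,+)\,,\qquad U=\young(25,3)\,,\qquad S\to U=\young(125,3,4)\,.\]
So $\lambda=(3,1,1)$, $(b_1,b_2)=(2,1)$ and $\lambda^\flat=(2,2,1)$. A generic conormal vector $x$ has Jordan type $(3,1,1)$, whereas $x^{-\theta}$ has type $(2,2,1)$.
\end{example}

\section{Review on Spaltenstein varieties and clans}

\subsection{Spaltenstein varieties}\label{s:spalt}
Let $x$ belong to the nilpotent $G$-orbit $\mathcal O_\lambda$ of Jordan type $\lambda$. By \cite{Spa} (see also \cite{Ros}), for every $T\in\Tab(\lambda,\ud)$ the set
\[\F_x^T=\{W\in\F_{\ud}:\ x\in\n_W,\ T(x,W)=T\}\]
is nonempty, locally closed and irreducible, of dimension $\dim\F_{\ud}-\frac12\dim\mathcal O_\lambda$. In particular, $\Tab(\lambda,\ud)\neq\emptyset$ if and only if $\mathcal O_\lambda\subset\overline{\mathcal O_P}$.

We use two elementary observations. The word ``generic'' always refers to a dense open subset of an irreducible variety.

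\begin{lemma}\label{l:irr}
{\rm (a)} If $Z$ is irreducible and $f:Z\to\mathcal O_\lambda$ is a morphism, then $\{(\zeta,W):\zeta\in Z,\ W\in\F^T_{f(\zeta)}\}$ is irreducible.

{\rm (b)} If a variety is partitioned into finitely many constructible sets, each irreducible or empty, then each of its components is the closure of exactly one of these sets.
\end{lemma}

\begin{proof}
(a) The variety $\tilde Z=\{(\zeta,g)\in Z\times G:f(\zeta)=gxg^{-1}\}$ is a principal bundle over $Z$ under the centralizer of $x$, which is connected. So $\tilde Z$ is irreducible, and our set is an image of $\tilde Z\times\F_x^T$.

(b) Exactly one of the sets contains a dense open subset of a given component. Its closure is irreducible and contains the component.
\end{proof}

Let $y$ be a nilpotent endomorphism of a space $N$, and put $D_c=(yN+\ker y^{c-1})^\perp\subset N^*$. This space has a basis indexed by the rows of length at least $c$. Let $yN\subset N'\subset N$. Comparing the ranks of $y^{c-1}$ on $N$ and $N'$, we find that, in passing from $y$ to $y|_{N'}$,
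\begin{equation}\label{e:loss}
\text{the number of boxes lost in the columns $\geq c$ is }\dim(N'^\perp\cap D_c).
\end{equation}
If $y$ is odd and $N'$ is graded, this holds for each sign separately. The following lemma is due to Steinberg \cite{St88}; see also \cite{vL}.

\begin{lemma}\label{l:steinberg}
Let $N'\subset N$ be a $y$-stable hyperplane, $U$ a standard tableau, and $W$ generic in $\F_y^U$. Let $i$ be minimal with $W_i\not\subset N'$. Then $U$ is obtained by row-inserting $i$ into $T(y|_{N'},W\cap N')$.
\end{lemma}

\begin{proof}
For $k\geq i$, compare the hyperplanes $W_k\cap N'$ and $W_{k-1}$ of $W_k$. Each removes one box from the shape of $U_{\leq k}$, and the second is generic among those removing its box. Apply \eqref{e:loss}. If the boxes differ, the intersection removes both. If they coincide and lie in the first row, the hyperplanes are equal, so $k=i$. If they coincide and lie in another row, the intersection removes this box and the last box of the preceding row. These are the rules of reverse row bumping.
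\end{proof}

\subsection{Clans and the proof of Proposition \ref{p:orbits}}
A graded space with a complete flag is a direct sum of spaces $V_\alpha$; this is the classification of $K$-orbits by clans \cite{MO,Yam}. The same follows for a partial flag by refining it, since an arc inside one block becomes the sum of two opposite signs. The $V_\alpha$ are indecomposable and pairwise nonisomorphic. By the Krull--Schmidt theorem, the $K$-orbits $\OO_\gamma$ of $\F_{\ud}$ are therefore indexed by the clans of signature $(p,q)$ and weight $\ud$.

Fix $V=\bigoplus_{\alpha\in\gamma}V_\alpha$, and let $R$ be the algebra of even endomorphisms preserving $W$. The stabilizer of $W$ in $K$ is $R^\times$. Since $R^\times v$ is open and dense in $Rv$, two lines $\C v$ and $\C v'$ are conjugate under $R^\times$ if and only if $Rv=Rv'$.

For $+$-atoms $\alpha,\beta$, an even map $V_\beta\to V_\alpha$ preserving the flags and sending $e^+_\beta$ to $e^+_\alpha$ exists if and only if $\alpha\leq\beta$. The condition is necessary because the coordinates of $\alpha$ are the least $i$ with $e^+_\alpha\in W_i+V^-$ and the least $j$ with $e^+_\alpha\in W_j$. It is sufficient, as one sees by sending $e^-_\beta$ to $e^-_\alpha$ when $\beta$ is an arc. Hence, for $v\in V^+$, the space $Rv$ is spanned by all copies of those $e^+_\alpha$ for which $\alpha$ is below an atom occurring in $v$. Such spaces correspond bijectively to antichains of $+$-atoms of $\gamma$. \qed

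\subsection{The correspondence without a line}
For complete flags, the next result is Trapa's theorem \cite{Trapa}. We give a proof that fixes the conventions and covers partial flags. Standardization is used in the same way in \cite{Ros}.

\begin{proposition}\label{p:garfinkle}
Let $\delta$ be a clan, $W\in\OO_\delta$, and $y$ a generic odd element of $\n_W$. Let $\sigma$ be the signed diagram of $y$ and $U=T(y,W)$. Then $(\sigma,U)$ is the output of Step 2. For any fixed signature and weight, $\delta\mapsto(\sigma,U)$ is a bijection onto the pairs formed by a signed diagram of that signature and a semistandard tableau of that weight, of the same shape.
\end{proposition}

\begin{proof}
Write $V$ for the underlying graded space. The conormal variety of $\F_{\ud}$ is $\{(W,y):y\in\s\cap\n_W\}$. Partition it according to $(\sigma,U)$. A nilpotent $K$-orbit in $\s$ has half the dimension of its $G$-orbit \cite{KR}. By Section \ref{s:spalt}, all the pieces are therefore irreducible of dimension $\dim\F_{\ud}$. Their closures are the components, which proves bijectivity. It also allows us to fix $y$ and regard $W$ as generic in $\F_y^U$.

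\smallskip\noindent
\emph{Complete flags.} We use induction on $n=\dim V$. Let $\delta'$ be $\delta$ without the atom involving $n$, and let $V'=\bigoplus_{\alpha\in\delta'}V_\alpha$. This is the largest graded subspace of $W_{n-1}$, so it contains $yV$. Restriction to $V'$ maps the conormal space of $\delta$ onto that of $\delta'$, as extension by zero shows. Hence the invariants $(\sigma',U')$ of $y|_{V'}$ are the output of Step 2 for $\delta'$.

Let $n$ lie in column $c$ of $U$. By \eqref{e:loss}, $W_{n-1}=\ker\varphi$ for a generic $\varphi=\varphi^++\varphi^-\in D_c$, and $V'=\ker\varphi^+\cap\ker\varphi^-$. So $\sigma'$ arises from $\sigma$ as follows. For each $\epsilon$, among the rows of length at least $c$ ending in $\epsilon$, if there are any, a shortest one loses its last box.

If only one $\epsilon$ occurs, then $n^\epsilon\in\delta$, and no row of $\sigma'$ of length at least $c$ ends in $-\epsilon$. This gives the first rule of Step 2.

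Otherwise $\delta$ contains an arc $(i,n)$. The two shortened rows had lengths $c$ and $c'\geq c$, and ended in, say, $\epsilon$ and $-\epsilon$. No row of $\sigma'$ with length in $[c,c')$ ends in $-\epsilon$. So $\sigma$ is recovered from $\sigma'$ and $c'$ as in the second rule. The hyperplane $V'\subset W_{n-1}$ depends only on $W_{n-1}$, and $i$ is minimal with $W_i\not\subset V'$. By Lemma \ref{l:steinberg}, $U_{\leq n-1}$ is obtained by row-inserting $i$ into $U'$. Comparison of shapes shows that the new box is in column $c'$.

\smallskip\noindent
\emph{Partial flags.} Let $\tilde\delta$ be the standardization of $\delta$. We claim that $\OO_{\tilde\delta}$ is dense in the preimage of $\OO_\delta$ in the complete flag variety.

Write $W_i/W_{i-1}=\bigoplus_hB_{ih}$, where $B_{ih}$ comes from the atoms with coordinates $i$ and $h$, in either order. For $h<h'$, every linear map $B_{ih'}\to B_{ih}$ is induced by an element of $R$ acting as zero on the other summands and the other quotients. Indeed, between the atoms concerned one can use $e^\pm_\beta\mapsto e^\pm_\alpha$ on the basis of $V_\beta$, except when $h<i<h'$, where one uses $e^+_\beta\mapsto e^+_\alpha$, $e^-_\beta\mapsto0$. So $R^\times$ moves a generic refinement of $W$ to one that passes through the $B_{ih}$ in decreasing order of $h$.

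It remains to let the general linear groups of the multiplicity spaces act on the flags of the $B_{ih}$. For an arc, the dense orbit is that of two opposite flags, which gives nested copies. For $B_{ii}$, the dense orbit of $\GL_a\times\GL_b$ has the clan described in Step 2 \cite{Yam}. This proves the claim.

The projection to $\F_{\ud}$ is smooth. Hence $\s\cap\n_{\tilde W}=\s\cap\n_W$ whenever $\tilde W\in\OO_{\tilde\delta}$ refines $W$, and the case of complete flags applies.
\end{proof}

\section{The map $\pi$}

\subsection{Proof of Theorem \ref{t:nil}}\label{s:nil}
We apply the familiar principle that an invariant Hamiltonian preserves the moment map. Let $f$ be a homogeneous $G$-invariant polynomial of positive degree on $\mathfrak g$. Define a function $F$ on $T^*\X=T^*(G/P)\times T^*(K/Q)$ by $F=f(x^{-\theta})$, where $x\in\mathfrak g$ is the covector in the first factor. As $F$ is $K$-invariant, the local flow of its Hamiltonian vector field $X_F$ preserves the moment map of $K$. In particular it preserves $\Y$.

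Let $\OO$ be an orbit. Since there are only finitely many orbits, $\Y$ coincides with $T^*_\OO\X$ near a generic point of the latter. So $X_F$ is tangent to $T^*_\OO\X$ at such a point. This submanifold is Lagrangian, hence $dF=\omega(X_F,\cdot)$ vanishes on its tangent space. Thus $F$ is constant on the irreducible variety $T^*_\OO\X$. The constant is $0$, because $F$ vanishes on the zero section.

Consequently, on $\Y$, every such $f$ vanishes at $x^{-\theta}$. This means that $x^{-\theta}$ is nilpotent. \qed

\begin{example}\label{e:infinite}
In type AIII, take $V^+=V^-=\C^6\otimes\C^2$, let $G/P$ be the Grassmannian of $12$-dimensional subspaces, and let $Q$ be a Borel subgroup of $K$. Then $\X$ is of finite type \cite{FN23}. For a strictly upper triangular $6\times6$ matrix $y$, define $a(e\otimes f_2)=e\otimes f_1$ and $a(e\otimes f_1)=ye\otimes f_2$. Then $a$ is strictly upper triangular in the lexicographic basis, and $a^2=y\otimes1$. The matrix
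$x=\left(\begin{smallmatrix}a&-a\\a&-a\end{smallmatrix}\right)$,
the diagonal subspace and the standard flags define a point of $\Y$.

On $V^+$ we have $(x^{-\theta})^2=-y\otimes1$. So the $K$-orbit of the image of this point under $\pi$ determines the direct sum of two copies of $(\C^6,\text{standard flag},y)$ up to isomorphism. By the Krull--Schmidt theorem, it determines $y$ up to conjugation by upper triangular matrices. There are infinitely many such conjugacy classes \cite{Kas}. Hence $\pi(\Y)/K$ is infinite.
\end{example}

\subsection{A block form for the elements of $\Z$}\label{s:block}
We return to Notation \ref{n:main}.

\begin{lemma}\label{l:M}
Let $(L,x)\in\Z$, $L=\C v$ and $M=\C[x]v$. Then $x^\theta M=0$. Hence $x^jv$ is homogeneous of sign $(-1)^j$, and $x$ induces an odd endomorphism of $V/M$.
\end{lemma}

\begin{proof}
Write $x^\theta=v\otimes u$ with $u\in V^*$. Both $x$ and $-\theta(x)=x-2v\otimes u$ are nilpotent. Therefore
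\[1=\det(1-tx+2t\,v\otimes u)=\det(1-tx)\big(1+2t\,u((1-tx)^{-1}v)\big)=1+2\sum_{j\geq0}t^{j+1}u(x^jv).\]
So $u$ vanishes on $M$. The rest follows, since $\mathrm{Im}\,x^\theta\subset M$.
\end{proof}

Fix $m\geq1$ and a graded decomposition $V=M\oplus N$, where $M$ has a basis $v,Jv,\dots,J^{m-1}v$ of signs $+,-,+,\dots$ and $J\in\mathrm{End}(M)$ satisfies $J^m=0$. Put $L=\C v$. By Lemma \ref{l:M}, the points of $\Z$ whose cyclic subspace has dimension $m$ are exactly the $K$-conjugates of the pairs $(L,x_{y,h})$, where
\begin{equation}\label{e:block}
x_{y,h}=\begin{pmatrix}J&h\\0&y\end{pmatrix},\qquad h\in H:=\Hom(N,M)_{\mathrm{odd}}\oplus\Hom(N^+,L),
\end{equation}
and $y$ is odd and nilpotent. The second summand of $H$ accounts for $x^\theta$. Its presence gives the inclusion on which our proofs rest:
\begin{equation}\label{e:key}
\Hom(N,L)\subset H.
\end{equation}

\subsection{Jordan types}
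Fix $y$ with signed diagram $\sigma$, and homogeneous generators $g_i$ of its Jordan chains, of lengths $l_i$. Identify $M$ with $\C[t]/(t^m)$ through $J^jv\mapsto t^j$. For $x=x_{y,h}$, let $\xi_i(h)$ be the class of
\[x^{l_i}g_i=\sum_{j=0}^{l_i-1}J^{l_i-1-j}hy^jg_i\]
in $M/J^{l_i}M$. This defines a linear map
\[\xi:H\to E:=\bigoplus_i\C[t]/(t^{\min\{l_i,m\}}),\]
which is surjective by \eqref{e:key}. Let $\val$ denote the order of vanishing in $t$, with $\val0=\infty$. For $(\sigma,\lambda)\in\Sigma$, consider the subspace
\[E_\lambda=\{(\xi_i)\in E:\ \val\xi_i\geq a_\lambda(l_i)\text{ for all }i\}.\]

\begin{lemma}\label{l:type}
{\rm (a)} The Jordan type $\mu$ of $x_{y,h}$ satisfies $(\sigma,\mu)\in\Sigma$ and $a_\mu=a[b]$, where $b_i=\val\xi_i(h)$. We call $\mu$ the type of $\xi(h)$.

{\rm (b)} Let $(\sigma,\lambda)\in\Sigma$. An element of $E$ has type $\preceq\lambda$ if and only if it lies in $E_\lambda$. The elements of type $\lambda$ form a dense open subset of $E_\lambda$.
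\end{lemma}

Note that a value $b_i\geq\min\{l_i,m\}$ has the same effect in \eqref{e:ab} as $b_i=\infty$.

\begin{proof}
(a) The difference $\dim V/x^kV-\dim N/y^kN$ is the codimension of $M\cap x^kV$ in $M$. We have $x^kw\in M$ if and only if $w\in M+\sum_i\C[x]x^{\max\{l_i-k,0\}}g_i$. Thus
\[M\cap x^kV=J^kM+\sum_i\C[J]J^{\max\{k-l_i,0\}}x^{l_i}g_i,\]
which has codimension $a[b](k)$. The function $a[b]$ goes from $0$ to $m$ by steps $0$ or $1$. So $(\sigma,\mu)\in\Sigma$.

(b) Put $b_i=a_\lambda(l_i)$. We claim that $a[b]=a_\lambda$. The inequality $a[b]\geq a_\lambda$ holds because $a_\lambda$ also goes from $0$ to $m$ by steps $0$ or $1$. For the converse we may assume $a_\lambda(k)<\min\{k,m\}$. Let $c$ be the first column after $k$ containing an added box, and let $l\geq1$ be the last column before $c$ containing none. Column $l+1$ contains an added box and column $l$ does not, so $\sigma$ has a row of length $l$. Moreover $a_\lambda(k)=a_\lambda(l)+\max\{k-l,0\}$. This proves the claim.

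Now $\mu\preceq\lambda$ means $a_\mu\geq a_\lambda$. By (a) and the claim, this holds on $E_\lambda$, with equality on a dense open subset. Conversely, it implies $\val\xi_i\geq a_\mu(l_i)\geq a_\lambda(l_i)$.
\end{proof}

Let $E^0\subset E$ be spanned by the monomials $t^j$ of the $i$-th summand with $j\equiv\kappa_i\pmod2$, for all $i$, and let $E^1$ be spanned by the other monomials. Comparing signs, we see that $\xi$ maps the two summands of $H$ in \eqref{e:block} onto $E^0$ and $E^1$, respectively. Thus $x\mapsto x^{-\theta}$ corresponds to the projection $E\to E^0$. It maps $E_\lambda$ onto $E_\lambda^0:=E_\lambda\cap E^0$. By Lemma \ref{l:type}\,(a),
\begin{equation}\label{e:flat}
\text{a generic element of $E^0_\lambda$ has type $\lambda^\flat$.}
\end{equation}

\begin{corollary}\label{c:Z}
The sets $\Z_{\sigma,\lambda}$, for $(\sigma,\lambda)\in\Sigma$, are nonempty, locally closed and irreducible, and they partition $\Z$. For $(L,x)\in\Z_{\sigma,\lambda}$, the Jordan type of $x^{-\theta}$ is $\preceq\lambda$. For generic $(L,x)\in\Z_{\sigma,\lambda}$, we have $(L,x^{-\theta})\in\Z_{\sigma,\lambda^\flat}$.
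\end{corollary}

\begin{proof}
The set $\Z_{\sigma,\lambda}$ is defined by rank conditions. It is the image of the product of $K$ and a dense open subset of the vector space $\xi^{-1}(E_\lambda)$. The assertions follow from Lemma \ref{l:type} and \eqref{e:flat}.
\end{proof}

\subsection{Proof of Proposition \ref{p:exotic}}
The set $\Z_{\sigma,\nu}\cap(\PP(V^+)\times\s)$ is nonempty if and only if $E^0_\nu$ contains an element of type $\nu$. Since this is an open condition on $E_\nu$, it is equivalent to $\nu^\flat=\nu$ by \eqref{e:flat}.

Let $(\C v,z)$ belong to this set, and let $b_i$ be the least integer $\geq a_\nu(l_i)$ of parity $\kappa_i$. Consider the vector space of all families $(w_i)$ in $V$ such that $w_i$ is homogeneous of the same sign as $g_i$ and $z^{l_i}w_i\in M$. The families that generate $V/M$ over $\C[z]$ form a nonempty open subset, and they give Jordan bases of $V/M$. The vector $z^{l_i}w_i$ runs over a homogeneous component of $M\cap z^{l_i}V=z^{a_\nu(l_i)}M$, namely over $\C[z^2]z^{b_i}v$. So for a generic family we can write $z^{l_i}w_i=f_i(z^2)z^{b_i}v$ with $f_i(0)\neq0$. After replacing $w_i$ by $f_i(z^2)^{-1}w_i$, we have $z^{l_i}w_i=z^{b_i}v$.

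In the homogeneous basis formed by the $z^jv$ $(j<m)$ and the $z^jw_i$ $(j<l_i)$, the matrix of $z$ now depends only on $(\sigma,\nu)$. Hence the set is a single $K$-orbit.

Finally, $\E\subset\PP(V^+)\times(\s\cap\overline{\mathcal O_P})$ by Corollary \ref{c:Z}. Conversely, any $z\in\s\cap\overline{\mathcal O_P}$ lies in some $\n_W$, and then $(W,L,z)\in\Y$ for every $L$. \qed

\section{Proof of Theorem \ref{t:main}: Components of the conormal variety}

\subsection{Counting the orbits}\label{s:count}
Let $\mathcal S_{\ud}$ be the set of pairs $(S,\delta)$, where $S\subset\{1,\dots,r\}$ has $m\geq1$ elements and $\delta$ is a clan of signature $(p-\lceil m/2\rceil,q-\lfloor m/2\rfloor)$ and weight $\ud-1_S$. Here $1_S$ is the indicator vector of $S$.

\begin{lemma}\label{l:count}
We have $\#\mathcal M_{\ud}=\#\mathcal S_{\ud}$. Steps 2 and 3 define a bijection $\mathcal S_{\ud}\to\mathcal T_{\ud}$.
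\end{lemma}

\begin{proof}
The antichain of $+$-atoms with support $S$ has signature $(\lceil m/2\rceil,\lfloor m/2\rfloor)$ and weight $1_S$. Hence $(\gamma,A)\mapsto(\operatorname{supp}A,\gamma-A)$ is a bijection $\mathcal M_{\ud}\to\mathcal S_{\ud}$. (It is in general different from $\Sh$.)

Step 2 is bijective by Proposition \ref{p:garfinkle}. Step 3 is the transpose of the row insertion of a strictly decreasing sequence. By \cite[\S1.1]{Ful}, for a fixed partition $\mu$, the map $(S,U)\mapsto(S\to U)$ is a bijection from the pairs with $\#S=m$ and $U$ of shape $\mu$ onto the tableaux whose shape is $\mu$ plus $m$ boxes in distinct columns. The new boxes appear from left to right.
\end{proof}

\subsection{Conclusion of the proof}
(a) The sets $\Y_{\sigma,T}$ partition $\Y$. They are irreducible by Corollary \ref{c:Z} and Lemma \ref{l:irr}\,(a). By Lemma \ref{l:irr}\,(b), the map $\mathrm{RS}$ is well defined and injective. By Proposition \ref{p:orbits} and Lemma \ref{l:count}, we have $\#\X/K=\#\mathcal T_{\ud}$. So $\mathrm{RS}$ is bijective.

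(b) The projection $\Y_{\sigma,T}\to\Z_{\sigma,\lambda}$ is surjective, so this follows from Corollary \ref{c:Z}.

(c) The formula for the fibers follows from (a) and (b). If $\mathfrak O_{\sigma,\nu}\subset\E$, then $\mathcal O_\nu\subset\overline{\mathcal O_P}$, so the term $\lambda=\nu$ is positive. Hence $\Phi$ is surjective.

Suppose that $\lambda^\flat=\nu$. Then $\nu\preceq\lambda$, so $E_\nu\subset E_\lambda$. A generic element of $E^0_\lambda$ lies in $E_\nu$, so $E^0_\lambda=E^0_\nu$. Conversely, $E^0_\lambda=E^0_\nu$ implies $\lambda^\flat=\nu^\flat=\nu$ by \eqref{e:flat}. The two conditions $E_\nu\subset E_\lambda$ and $E^0_\lambda=E^0_\nu$ say that, for every $i$, we have $a_\lambda(l_i)\leq a_\nu(l_i)$ and the interval $[a_\lambda(l_i),a_\nu(l_i))$ contains no integer of parity $\kappa_i$. This is \eqref{e:fiber}. \qed

\section{Proof of Theorem \ref{t:algo}: The combinatorial correspondence}

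We never compute a generic conormal vector. Instead we compare, twice, a geometric bijection with a combinatorial one. An inequality between two bijections of finite sets forces them to coincide.

\subsection{A second partition of $\Y$}
Let $(W,L,x)\in\Y$ and $M=\C[x]L$. Each $M\cap W_i$ is of the form $x^jM$. Since $x\in\n_W$, its dimension grows by at most one at each step. Let $S$ be the set of indices where it grows, and let $\delta$ be the clan of the flag $\bar W$ induced on $V/M$. Then $(S,\delta)\in\mathcal S_{\ud}$. This defines a partition of $\Y$ into constructible sets $\Y^{S,\delta}$.

\begin{lemma}\label{l:second}
Each $\Y^{S,\delta}$ is irreducible. At a generic point of it, the endomorphism of $V/M$ and the flag $\bar W$ have the signed diagram $\sigma$ and the tableau $U$ attached to $\delta$ by Step 2.
\end{lemma}

\begin{proof}
Use the notation of Section \ref{s:block}. Fix a flag $\bar W$ of clan $\delta$ on $N$. Let $W^0$ be its direct sum with the $J$-stable flag of $M$ that grows at the elements of $S$. The flags inducing the same flags as $W^0$ on $M$ and on $V/M$ are the flags $(1+g)W^0$ with $g\in\Hom(N,M)$. Also
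\[(1+g)^{-1}x_{y,h}(1+g)=\begin{pmatrix}J&h+Jg-gy\\0&y\end{pmatrix}.\]
Hence $\Y^{S,\delta}$ is the image of $K\times B$, where
\[B=\{(y,h,g):\ y\in\n_{\bar W}\text{ odd},\ h\in H,\ g\in\Hom(N,M),\ h+Jg-gy\in\n_{W^0}\}.\]

For each $y$, the linear map $(h,g)\mapsto h+Jg-gy$ is onto $\Hom(N,M)$. Indeed, for $\varphi\in N^*$, the map $J^jv\otimes\varphi$ is congruent to $v\otimes\varphi y^j$ modulo the maps $Jg-gy$, and the latter belongs to $H$ by \eqref{e:key}. So $B$ is a vector bundle over the space of odd elements of $\n_{\bar W}$. Both assertions follow, the second by Proposition \ref{p:garfinkle}.
\end{proof}

By Lemmas \ref{l:irr}\,(b) and \ref{l:count}, there is therefore a bijection
\[\Gamma:\mathcal M_{\ud}\to\mathcal S_{\ud}\qquad\text{such that}\qquad\overline{T^*_{\OO_{\gamma,A}}\X}=\overline{\Y^{\Gamma(\gamma,A)}}.\]

\subsection{Shadows}

\begin{lemma}\label{l:shbij}
The map $\Sh:\mathcal M_{\ud}\to\mathcal S_{\ud}$ is bijective.
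\end{lemma}

\begin{proof}
Replacing $A_k$ by $A_k'$ lowers the weight by one at $\mathrm{top}(A_k)$, and lowers the dimension of sign $\epsilon_k$ by one. So $\Sh$ takes values in $\mathcal S_{\ud}$. By Lemma \ref{l:count}, it suffices to prove injectivity.

Let $A=A^\epsilon(s_1,\dots,s_t)$, and let $\beta$ be an atom with coordinates $i\leq j<s_t$. We claim that exactly one of the following holds:
\[
\text{(1) $\beta\ll\alpha$ for some $\alpha\in A$;}\qquad\text{(2) $\beta\geq\alpha'$ for some $\alpha'\in A'$.}
\]
Let $u$ and $w$ be the numbers of $s_h$ that are $\leq i$ and $\leq j$, respectively. Then $u\leq w<t$. Condition (1) asks for an $h\leq(t+1)/2$ with $u<h\leq t-w$. It is equivalent to $u+w<t$: take $h=u+1$. Condition (2) asks for an $h$ with $1\leq h\leq t/2$ and $t-w\leq h\leq u$. It is equivalent to $u+w\geq t$: take $h=t-w$. This proves the claim.

Put $\gamma_k=\gamma-\sum_{h\leq k}A_h+\sum_{h\leq k}A'_h$ and $A_{m+1}=\emptyset$. Let $I_k$ be the set of $\epsilon_{k+1}$-atoms of $\gamma_k$ whose coordinates are less than $\mathrm{top}(A_k)$ and which are not $\leq$ any element of $A_{k+1}$. We show that
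\begin{equation}\label{e:min}
A'_k\text{ is the set of minimal elements of }I_k.
\end{equation}
An element of $A'_k$ satisfies (2) for $A_k$, hence not (1), so it lies in $I_k$. Suppose that some $\beta\in I_k$ satisfies (1) for $A_k$. Then it satisfies (1) for every $A_h$ with $h\leq k$, so it lies in none of these $A'_h$. It is therefore an atom of $\gamma$, and by definition it is $\leq$ an element of $A_{k+1}$. This is a contradiction. So every element of $I_k$ is above an element of the antichain $A'_k$, which proves \eqref{e:min}.

Now $(S,\delta)$ gives $m$, the tops of all the $A_k$, and $\gamma_m=\delta$. If $\gamma_k$ and $A_{k+1}$ are known, then \eqref{e:min} gives $A'_k$, hence the support of $A_k$, hence $A_k$ and $\gamma_{k-1}$. By descending induction we recover $(\gamma_0,A_1)=(\gamma,A)$.
\end{proof}

\begin{proposition}\label{p:shadow}
We have $\Gamma=\Sh$.
\end{proposition}

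\begin{proof}
We first construct one point of $\Y^{\Sh(\gamma,A)}$ lying over $\OO_{\gamma,A}$. In $V=\bigoplus_{\alpha\in\gamma}V_\alpha$, fix one copy of each atom of each $A_k$, and put $v_k=\sum_{\alpha\in A_k}e_\alpha^{\epsilon_k}$. For each $\alpha\in A_{k+1}$, choose $\beta\in A_k$ with $\alpha\ll\beta$. Let $z_\alpha:V_\beta\to V_\alpha$ send each basis vector $e^\epsilon_\beta$ to $e^{-\epsilon}_\alpha$, and extend it by zero. This map is odd, and it lies in $\n_W$ because $\alpha\ll\beta$. The sum $z$ of all the $z_\alpha$ satisfies $zv_k=v_{k+1}$ for $k<m$, and $zv_m=0$. So $(W,\C v_1,z)$ is a point of $\Y$ over $\OO_{\gamma,A}$, with $M=\bigoplus_k\C v_k$.

Its invariants can be computed separately in each summand $\bigoplus_{\alpha\in A_k}V_\alpha$. Write $A_k=A^\epsilon(s_1,\dots,s_t)$ and $\alpha_h=(s_h,s_{t+1-h})$. The vector $v_k$ enters the flag at step $s_t$. For $h\leq t/2$, put
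\[f_h^\pm=e^\pm_{\alpha_1}+\dots+e^\pm_{\alpha_h}.\]
At step $s_h$, the flag acquires the vector $f^+_h+f^-_h$. Modulo $v_k$ we have $f^\epsilon_h\equiv-\sum_{h'>h}e^\epsilon_{\alpha_{h'}}$. So for $h<t/2$, the quotient flag acquires $f_h^\epsilon$ at step $s_{t-h}$, while $f^\epsilon_{t/2}\equiv0$ if $t$ is even. The nonzero classes of the $f_h^\pm$ thus form a basis that identifies the quotient by $\C v_k$ with $\bigoplus_{\alpha\in A'_k}V_\alpha$. Hence our point lies in $\Y^{\Sh(\gamma,A)}$.

Consider the permutation $\rho=\Gamma^{-1}\circ\Sh$ of $\mathcal M_{\ud}$. The point just constructed lies in the closure of the conormal bundle of $\OO_{\rho(\gamma,A)}$. Therefore $\OO_{\gamma,A}\subset\overline{\OO_{\rho(\gamma,A)}}$ for all $(\gamma,A)$. A permutation of a finite poset that moves every element weakly upward is the identity.
\end{proof}

\subsection{Insertion}

\begin{lemma}\label{l:bound}
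Let $(W,L,x)\in\Y^{S,\delta}$ be any point, $y$ the endomorphism induced on $V/M$, and $U=T(y,\bar W)$. For every $j$, the Jordan type of $x|_{W_j}$ is $\preceq$ the shape of $(S\to U)_{\leq j}$.
\end{lemma}

\begin{proof}
We first reduce to complete flags. Choose a basis of $\bar W_i/\bar W_{i-1}$ adapted to the filtration by the images of the spaces $\bar W_i\cap\ker y^k$. Lift it to $W_i$, and add its vectors to $W_{i-1}$ one at a time, in decreasing order of $k$. If $i\in S$, one last step reaches $W_i$. The invariants of the resulting complete flag are obtained from $(S,U)$ by numbering the entries $i$ of $U$ from the rightmost column to the leftmost, followed by the element $i$ of $S$. After transposition, this is the usual standardization, which commutes with Schensted insertion \cite[\S7.11]{Sta}. So we may assume that $W$ is complete.

\smallskip
\emph{The combinatorial recursion.} Put $S_{\leq j}=S\cap[1,j]$. Then $(S\to U)_{\leq j}=(S_{\leq j}\to U_{\leq j})$. Let $C_j$ be the set of columns in which the latter insertion creates a box, and put $c_j(k)=\#(C_j\cap[1,k])$.

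Follow the largest entry $j$ during this insertion. It starts at the bottom of a column $l$. This is its column in $U$ if $j\notin S$, and $l=1$ if $j\in S$, since $j$ is then inserted first. The insertion of $S_{\leq j-1}$ into $U_{\leq j-1}$ creates boxes in the columns of $C_{j-1}$, from left to right. The entry $j$ moves to the next column exactly when such a box is created in the column that it occupies. So it ends in the least column $c\geq l$ outside $C_{j-1}$. Thus $C_j=C_{j-1}\cup\{c\}$ if $j\in S$, and $C_j=(C_{j-1}\cup\{c\})\setminus\{l\}$ otherwise. In other words,
\begin{equation}\label{e:rec}
c_j(k)=\begin{cases}
\min\{k,\ c_{j-1}(k)+1\}&\text{if }j\in S,\\
c_{j-1}(k)&\text{if }j\notin S,\ k<l,\\
\min\{c_{j-1}(k),\ c_{j-1}(l-1)+k-l\}&\text{if }j\notin S,\ k\geq l.
\end{cases}
\end{equation}

\smallskip
\emph{The geometric recursion.} Put $M_j=M\cap W_j$, and let $a_j(k)$ be the codimension of $M\cap x^kW_j$ in $M_j$. In its first $k$ columns, the Jordan type of $x|_{W_j}$ has $a_j(k)$ more boxes than $U_{\leq j}$. So we must prove that $a_j\geq c_j$. The right side of \eqref{e:rec} is monotone in $c_{j-1}$, and $a_0=c_0=0$. It therefore suffices to show that the $a_j$ satisfy \eqref{e:rec} with $\geq$ in place of equality. Recall that the $x$-stable subspaces of $M$ are totally ordered by inclusion.

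If $j\in S$, then $W_j=W_{j-1}+M_j$. So $M\cap x^kW_j=(M\cap x^kW_{j-1})+x^kM_j$, which gives the first line.

If $j\notin S$, then $M_j=M_{j-1}$. Since $j$ lies in column $l$ of $U$, we have $\bar W_j\cap\ker y^k\subset\bar W_{j-1}$ exactly for $k<l$. For these $k$ we get $M\cap x^kW_j=M\cap x^kW_{j-1}$, which gives the second line. Choose $w\in W_j\setminus W_{j-1}$ with $x^lw\in M$. For $k\geq l$,
\[M\cap x^kW_j=(M\cap x^kW_{j-1})+\C x^kw.\]
Since $xw\in W_{j-1}$, the vector $x^lw$ lies in $M\cap x^{l-1}W_{j-1}=x^{a_{j-1}(l-1)}M_j$. Hence $x^kw\in x^{a_{j-1}(l-1)+k-l}M_j$, which gives the inequality in the third line.
\end{proof}

\subsection{Conclusion of the proof}
We have two bijections $\mathcal S_{\ud}\to\mathcal T_{\ud}$. The first, $\mathrm{RS}\circ\Gamma^{-1}$, sends $(S,\delta)$ to the pair $(\sigma(L,x),T(x,W))$ of a generic point of $\Y^{S,\delta}$. The second sends $(S,\delta)$ to $(\sigma,S\to U)$, by Steps 2 and 3.

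Order $\mathcal T_{\ud}$ by declaring that $(\sigma,T)\leq(\sigma',T')$ if $\sigma=\sigma'$ and, for every $j$, the shape of $T_{\leq j}$ is $\preceq$ that of $T'_{\leq j}$. By Lemmas \ref{l:second} and \ref{l:bound}, the first bijection is everywhere $\leq$ the second. As $\mathcal T_{\ud}$ is finite, they are equal. Since $\Gamma=\Sh$ by Proposition \ref{p:shadow}, Theorem \ref{t:algo} follows. Together with Theorem \ref{t:main}, this proves Theorem \ref{t:intro}. \qed

\end{document}
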